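\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of H\"older Continuity of the Integrated Density of States at Weak Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hart and Vir\'ag proved that for the one-dimensional Anderson model
\[
H=H_0+\sigma V
\]
with bounded i.i.d.\ potential, the integrated density of states is H\"older continuous with exponent $1-c\sigma$ away from the center and edges of the band. We give a short, self-contained proof with somewhat better constants. It uses the Wronskian identity and an inequality for a single step of the eigenvalue recursion.
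\end{abstract}

\section{Introduction}

\subsection{The Model}

Let $v_k$, $k\in\mathbb Z$, be i.i.d.\ real random variables and let $\sigma>0$. The Anderson model with coupling constant $\sigma$ is the operator on $\ell^2(\mathbb Z)$ given by
\[
(H\psi)_k=\psi_{k+1}+\psi_{k-1}+\sigma v_k\psi_k .
\]
It describes an electron in a wire whose impurities have strength $\sigma$. For $n\ge1$, write $H_n$ for the restriction of $H$ to $\{1,\dots,n\}$. As $n\to\infty$, the expected empirical eigenvalue distribution of $H_n$ converges weakly to a probability measure $\mu_\sigma$, the integrated density of states measure (IDS); see \citet{Kirsch}. We need nothing about $\mu_\sigma$ beyond this definition.

\subsection{The Result}

\begin{theorem}\label{main}
Suppose that $\EE v_k=0$, $\EE v_k^2=1$ and $|v_k|\le c_0$. Let $\gamma>0$ and $\gamma<|\lambda_0|<2-\gamma$. Then for all $\sigma,\lambda\in(0,1]$,
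\[
\mu_\sigma[\lambda_0,\lambda_0+\lambda]
\;\le\;\frac{2}{\sigma^2}\,\lambda^{1-400c_0\sigma/\gamma}
\;\le\;\frac{2}{\sigma^3}\,\lambda^{1-460c_0^3\sigma/\gamma}.
\]
\end{theorem}

The bound on the far right is the main theorem of \citet{HV}. The second inequality is immediate, since unit variance forces $c_0\ge1$. We prove the first.

\subsection{Regularity of the IDS}

If $v_k$ has a bounded density, then the IDS is Lipschitz by the estimate of \citet{Wegner}. For general bounded potentials, H\"older continuity with some positive exponent comes from the theory of random matrix products; see \citet{LePage} and \citet{CKM}. An argument of Halperin, made rigorous by \citet{ST}, shows that the exponent is small for Bernoulli potentials at large coupling.

At small coupling, \citet{B12} proved that the exponent in the Bernoulli case tends to $1$ as $\sigma\downarrow0$. He later obtained smoothness for a class of small algebraic couplings \citep{B14}. The explicit rate $1-c\sigma$, valid for every bounded distribution, is due to \citet{HV}.

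\subsection{The Method}

Hart and Vir\'ag bound the number of eigenvalues in an interval by the number of large backtracks of a random walk in the hyperbolic plane. To do this they compare the transfer matrices with a continuous flow of rotations, analyze a differential equation with jumps in a moving frame, and bound the horizontal steps of the walk. They then estimate the probability of a backtrack by optional stopping of a supermartingale.

We do not use the walk, the flow or backtracks. We follow the Pr\"ufer phases at the two ends of the interval, whose difference $D_k$ counts eigenvalues. In one step $D_k$ changes by $O(\lambda+\sigma|\sin D_k|)$, so it is enough to show that $|\sin D_k|$ is small on average. The Wronskian identity bounds $|\sin D_k|$ by a multiple of $\lambda$ times a sum of ratios of Pr\"ufer amplitudes. Because a sine is at most $1$, the bound survives when every term is raised to a power $p<1$. For $p=1-c\sigma$ the new sum has bounded mean on average, and this $p$ is the H\"older exponent.

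Several ingredients are borrowed. Oscillation theory and the Wronskian identity are classical; see \citet{Teschl}. The coordinates we use, and the cancellation of oscillating terms by the free rotation, go back to \citet{PF}; see also \citet{BS}. Our Lemma~\ref{weight} is a one-step form of the supermartingale of Hart and Vir\'ag. The idea of taking a power of the amplitude just above $-2$ and correcting for two harmonics is theirs. Deducing H\"older regularity from a fractional moment of the distance between two directions is the strategy of \citet{LePage}. The gap between the phases at two energies is also used by \citet{GK} to prove log-H\"older continuity, and by \citet{Han} to prove Poisson statistics. No result of these works is assumed below.

In Section~\ref{prelim} we set up coordinates and state two estimates. Section~\ref{counting} proves the first, a deterministic bound on the number of eigenvalues (Theorem~\ref{count}). Section~\ref{moments} proves the second, a bound in expectation on the amplitude ratios (Theorem~\ref{moment}). Section~\ref{final} combines them.

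\section{Preliminaries}\label{prelim}

\subsection{Parameters}

Fix $\gamma,\lambda_0,\sigma,\lambda$ as in Theorem~\ref{main}, and put
\[
I=[\lambda_0,\lambda_0+\lambda],\qquad \epsilon=c_0\sigma/\gamma,\qquad p=1-200\epsilon .
\]
If $\epsilon\ge1/400$ or $\lambda\ge\sigma^2/2$, then $2\sigma^{-2}\lambda^{1-400\epsilon}\ge1$ and there is nothing to prove. So we assume throughout that
\begin{equation}\label{standing}
\epsilon<1/400,\qquad \lambda<\sigma^2/2 .
\end{equation}
In particular $1/2<p<1$. Define $\theta\in(0,\pi)$ and $\rho\ge1/2$ by
\[
\lambda_0=2\cos\theta,\qquad \rho=\frac1{2\sin\theta}.
\]
One of the numbers $|\lambda_0|$ and $2-|\lambda_0|$ lies in $(\gamma,1]$. In the product $|\lambda_0|(2-|\lambda_0|)(2+|\lambda_0|)$, the other two factors then multiply to at least $3$. This product equals $2|\sin2\theta|/\rho$, so $2|\sin2\theta|/\rho\ge3\gamma$, that is,
\begin{equation}\label{energy}
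\tfrac32\,\rho c_0\sigma\le\epsilon\,|\sin2\theta| .
\end{equation}

\subsection{The Eigenvalue Recursion}

For $E\in I$ define $u_k=u_k(E)$ by
\begin{equation}\label{rec}
u_0=0,\qquad u_1=1,\qquad u_{k+1}=(E-\sigma v_k)u_k-u_{k-1}.
\end{equation}
An eigenvector of $H_n$ with eigenvalue $E$ must be a multiple of $(u_1,\dots,u_n)$. Hence $E$ is an eigenvalue exactly when $u_{n+1}(E)=0$, and it is then simple.

We use the same $\theta$ for every $E\in I$ and absorb the change of energy into the noise:
\[
E-\sigma v_k=2\cos\theta-2t_k\sin\theta,\qquad t_k=\rho\,(\sigma v_k+\lambda_0-E).
\]
For fixed $E$ the $t_k$ are i.i.d. By \eqref{standing} and \eqref{energy} they satisfy
\begin{equation}\label{tbounds}
|t_k|\le\rho(c_0\sigma+\lambda)\le\epsilon\,|\sin2\theta|,
\qquad
|\EE t_k|\le\rho\lambda\le\rho^2\sigma^2\le\EE t_k^2 .
\end{equation}

\subsection{Phase and Amplitude}

For $k\ge1$ let
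\[
Y_k=e^{i\theta}u_k-u_{k-1},\qquad R_k=|Y_k|,\qquad \zeta_k=\overline{Y_k}/Y_k .
\]
Here $Y_k\neq0$, since $u_k$ and $u_{k-1}$ cannot both vanish. We have $\Im Y_k=u_k\sin\theta$, and \eqref{rec} becomes
\begin{equation}\label{Yrec}
Y_{k+1}=e^{i\theta}\,(Y_k-2t_k\Im Y_k)=e^{i\theta}(1+x_k)\,Y_k,
\qquad x_k:=it_k(1-\zeta_k).
\end{equation}
Since $|x_k|\le2\epsilon<1/200$, we can define an argument $\phi_k$ of $Y_k$ that is smooth in $E$ by
\begin{equation}\label{phase}
\phi_1=\theta,\qquad \phi_{k+1}=\phi_k+\theta+\Im\log(1+x_k).
\end{equation}
Logarithms and powers of $1+x_k$ are taken on the principal branch. We call $\phi_k$ the phase and $R_k$ the amplitude.

\subsection{Main Theorems}

Both estimates concern the sum of amplitude ratios
\[
w_k(E)=\sum_{j=1}^{k-1}\left(\frac{R_j}{R_k}\right)^{2p},
\]
and both are stated under the assumption \eqref{standing}.

\begin{theorem}\label{count}
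For every realization of the potential, the number $N_n$ of eigenvalues of $H_n$ in $I$ satisfies
\[
N_n\le1+\frac{4\rho\lambda^p}{\pi}\sum_{k=1}^n\bigl(1+\epsilon\,w_k(\lambda_0)+\epsilon\,w_k(\lambda_0+\lambda)\bigr).
\]
\end{theorem}

\begin{theorem}\label{moment}
For every $E\in I$ and $n\ge1$,
\[
\frac1n\sum_{k=1}^n\EE\,w_k(E)\le\frac1{5\epsilon\rho^2\sigma^2}.
\]
\end{theorem}

\section{Eigenvalues and the Phase Gap}\label{counting}

\subsection{The Wronskian}

\begin{lemma}\label{wronskian}
Let $E,\tilde E\in I$, and mark quantities at energy $\tilde E$ with a tilde. Then
\[
R_k\tilde R_k\sin(\phi_k-\tilde\phi_k)=(\tilde E-E)\sin\theta\sum_{j=1}^{k-1}u_j\tilde u_j .
\]
\end{lemma}

\begin{proof}
The left side is $\Im\bigl(Y_k\overline{\tilde Y_k}\bigr)=W_k\sin\theta$, where $W_k=u_{k-1}\tilde u_k-u_k\tilde u_{k-1}$. By \eqref{rec}, $W_1=0$ and $W_{j+1}-W_j=(\tilde E-E)u_j\tilde u_j$.
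\end{proof}

\subsection{Proof of Theorem \ref{count}}

\begin{proof}
Divide the identity of Lemma~\ref{wronskian} by $\tilde E-E$ and let $\tilde E\to E$. This gives
\[
\frac{d\phi_{n+1}}{dE}=-\frac{\sin\theta}{R_{n+1}^2}\sum_{j=1}^nu_j^2<0 .
\]
From now on take $E=\lambda_0$ and $\tilde E=\lambda_0+\lambda$, and put $D_k=\phi_k-\tilde\phi_k$. The eigenvalues in $I$ are the energies at which the strictly decreasing function $\phi_{n+1}$ lies in $\pi\mathbb Z$. Therefore
\begin{equation}\label{sturm}
N_n\le1+D_{n+1}/\pi .
\end{equation}

Next we bound the increments of $D_k$. We have
\[
x_k-\tilde x_k=i\rho\lambda(1-\tilde\zeta_k)+it_k(\tilde\zeta_k-\zeta_k),
\qquad |\tilde\zeta_k-\zeta_k|=2|\sin D_k| .
\]
The function $\log(1+x)$ is $2$-Lipschitz on the disk $|x|\le1/2$, so \eqref{phase} and $|t_k|\le\epsilon$ give
\begin{equation}\label{increment}
D_{k+1}-D_k\le2|x_k-\tilde x_k|\le4\rho\lambda+4\epsilon\,|\sin D_k| .
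\end{equation}

Finally, apply Lemma~\ref{wronskian} with $|u_j|\le R_j/\sin\theta$ and $|\tilde u_j|\le\tilde R_j/\sin\theta$:
\begin{equation}\label{sine}
|\sin D_k|\le|\sin D_k|^p
\le\Biggl(2\rho\lambda\sum_{j=1}^{k-1}\frac{R_j}{R_k}\,\frac{\tilde R_j}{\tilde R_k}\Biggr)^{p}
\le\rho\lambda^p\,(w_k+\tilde w_k).
\end{equation}
The last step uses the subadditivity of $y\mapsto y^p$, the inequality $ab\le(a^2+b^2)/2$, and $(2\rho)^p\le2\rho$. Since $\lambda\le\lambda^p$, inequalities \eqref{increment} and \eqref{sine} yield
\[
D_{k+1}-D_k\le4\rho\lambda^p(1+\epsilon w_k+\epsilon\tilde w_k).
\]
Sum over $k\le n$, using $D_1=0$, and insert the result in \eqref{sturm}.
\end{proof}

\section{Bounding the Amplitude Ratios}\label{moments}

\subsection{One Step of the Recursion}

For $|\zeta|=1$ and real $t$ with $|t|\le1/400$, write
\[
x=it(1-\zeta),\qquad J=|1+x|^{-2p},\qquad \zeta_+=e^{-2i\theta}\zeta\,\frac{1+\bar x}{1+x}.
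\]
By \eqref{Yrec}, if $(\zeta,t)=(\zeta_k,t_k)$ then $J=(R_k/R_{k+1})^{2p}$ and $\zeta_+=\zeta_{k+1}$.

\begin{lemma}\label{expansion}
With this notation,
\begin{gather}
J\le1-p(1-p)t^2+\Re\bigl[2p(t^2+it)\zeta-p(1+p)t^2\zeta^2\bigr]+40|t|^3,\label{second}\\
\bigl|J\zeta_+^m-e^{-2im\theta}\zeta^m\bigr|\le10|t|\qquad(m=1,2).\label{zeroth}
\end{gather}
\end{lemma}

\begin{proof}
Note that $|x|\le2|t|\le1/200$. For real $a,b$ with $|a|+|b|\le c$, the binomial expansion of $(1+x)^a(1+\bar x)^b$ is dominated, degree by degree, by that of $(1-|x|)^{-c}$.

Taking $a=b=-p$ and $c=2$ gives
\[
J=1-2p\Re x+p(1+p)\Re(x^2)+p^2|x|^2+r,
\qquad |r|\le\sum_{d\ge3}(d+1)|x|^d\le5|x|^3 .
\]
To get \eqref{second}, substitute $\Re x=-\Re(it\zeta)$, $x^2=-t^2(1-2\zeta+\zeta^2)$ and $|x|^2=2t^2(1-\Re\zeta)$.

For \eqref{zeroth}, write $J\zeta_+^m=e^{-2im\theta}\zeta^m(1+x)^{-p-m}(1+\bar x)^{m-p}$. Here $|a|+|b|=2m\le4$, so the left side of \eqref{zeroth} is at most $(1-|x|)^{-4}-1\le5|x|$.
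\end{proof}

\subsection{A Weight on the Circle}

The term $-p(1-p)t^2$ in \eqref{second} is the contraction we want. The terms in $\zeta$ and $\zeta^2$ can be larger, but $\zeta_+$ is nearly a rotation of $\zeta$, so a weight with two Fourier modes cancels them.

\begin{lemma}\label{weight}
Fix $E\in I$ and let $t$ have the law of $t_k$. There is a function $h$ on the unit circle with $0\le h\le2$ such that, for every $\zeta$ on the circle,
\[
\EE\bigl[J\,h(\zeta_+)\bigr]\le h(\zeta)-10\epsilon\rho^2\sigma^2 .
\]
\end{lemma}

\begin{proof}
Let $s=\EE t^2$. The coefficients of $\zeta$ and $\zeta^2$ in \eqref{second} have means
\[
b_1=2p(s+i\,\EE t),\qquad b_2=-p(1+p)s .
\]
By \eqref{tbounds}, $|b_1|\le3s$ and $|b_2|\le2s$. Define
\[
h(\zeta)=1+\Re(a_1\zeta+a_2\zeta^2),\qquad a_m=\frac{b_m}{1-e^{-2im\theta}} .
\]
For $m=1,2$ the denominator has modulus $2|\sin m\theta|\ge|\sin2\theta|$, so
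\[
|a_1|+|a_2|\le\frac{5s}{|\sin2\theta|}\le5\epsilon^2\le1 .
\]
Thus $0\le h\le2$. Now apply Lemma~\ref{expansion} to $Jh(\zeta_+)=J+\Re(a_1J\zeta_++a_2J\zeta_+^2)$. Since $|t|\le\epsilon|\sin2\theta|$, we get
\begin{align*}
\EE\bigl[Jh(\zeta_+)\bigr]
&\le1+\Re\sum_{m=1}^2\bigl(b_m+a_me^{-2im\theta}\bigr)\zeta^m-p(1-p)s+40\epsilon s+\frac{5s}{|\sin2\theta|}\cdot10\epsilon|\sin2\theta|\\
&=h(\zeta)-\bigl(p(1-p)-90\epsilon\bigr)s ,
\end{align*}
because $b_m+a_me^{-2im\theta}=a_m$. Finally, $p(1-p)\ge100\epsilon$ and $s\ge\rho^2\sigma^2$.
\end{proof}

\subsection{Proof of Theorem \ref{moment}}

\begin{proof}
We have $w_1=0$ and $w_{k+1}=(1+w_k)(R_k/R_{k+1})^{2p}$. The bounded random variables $w_k$ and $\zeta_k$ depend only on $v_1,\dots,v_{k-1}$, so $t_k$ is independent of them. With $\kappa=10\epsilon\rho^2\sigma^2$, Lemma~\ref{weight} gives
\[
\EE\bigl[w_{k+1}h(\zeta_{k+1})\bigr]
\le\EE\bigl[(1+w_k)(h(\zeta_k)-\kappa)\bigr]
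\le\EE\bigl[w_kh(\zeta_k)\bigr]+2-\kappa\,\EE w_k .
\]
Summing over $k\le n$ and using $h\ge0$, we obtain $\kappa\sum_{k=1}^n\EE w_k\le2n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}
As noted in Section~\ref{prelim}, we may assume \eqref{standing}. Take expectations in Theorem~\ref{count} and apply Theorem~\ref{moment} at both ends of $I$:
\[
\frac{\EE N_n}{n}\le\frac1n+\frac{4\lambda^p}{\pi\sigma^2}\left(\rho\sigma^2+\frac2{5\rho}\right).
\]
The expression in parentheses is at most $1$, since $\rho\sigma^2\le\epsilon$ by \eqref{energy} and $\rho\ge1/2$. Weak convergence now bounds the measure of the open interval:
\[
\mu_\sigma(\lambda_0,\lambda_0+\lambda)\le\liminf_{n\to\infty}\frac{\EE N_n}{n}
\le\frac2{\sigma^2}\lambda^{p}\le\frac2{\sigma^2}\lambda^{1-400c_0\sigma/\gamma}.
\]
The conditions $\gamma<|\lambda_0|<2-\gamma$ and $\lambda<\sigma^2/2$ are open, so we may apply this with $\lambda_0-\eta$ and $\lambda+2\eta$ in place of $\lambda_0$ and $\lambda$, for small $\eta>0$. Letting $\eta\downarrow0$ gives the bound for the closed interval.
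\end{proof}

\begin{thebibliography}{99}

\bibitem[Bourgain(2012)]{B12}
Bourgain, J. (2012). On the Furstenberg measure and density of states for the Anderson--Bernoulli model at small disorder. \emph{J. Anal. Math.} \textbf{117}, 273--295.

\bibitem[Bourgain(2014)]{B14}
Bourgain, J. (2014). An application of group expansion to the Anderson--Bernoulli model. \emph{Geom. Funct. Anal.} \textbf{24}, 49--62.

\bibitem[Bourgain and Schlag(2000)]{BS}
Bourgain, J. and Schlag, W. (2000). Anderson localization for Schr\"odinger operators on $\mathbb Z$ with strongly mixing potentials. \emph{Comm. Math. Phys.} \textbf{215}, 143--175.

\bibitem[Carmona, Klein and Martinelli(1987)]{CKM}
Carmona, R., Klein, A. and Martinelli, F. (1987). Anderson localization for Bernoulli and other singular potentials. \emph{Comm. Math. Phys.} \textbf{108}, 41--66.

\bibitem[Gorodetski and Kleptsyn(2024)]{GK}
Gorodetski, A. and Kleptsyn, V. (2024). Log H\"older continuity of the rotation number. arXiv:2410.15462.

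\bibitem[Han(2026)]{Han}
Han, Y. (2026). Poisson statistics for one-dimensional Anderson--Bernoulli Schr\"odinger operators. arXiv:2610.21268.

\bibitem[Hart and Vir\'ag(2017)]{HV}
Hart, E. and Vir\'ag, B. (2017). H\"older continuity of the integrated density of states in the one-dimensional Anderson model. \emph{Comm. Math. Phys.} \textbf{355}, 839--863. arXiv:1506.06385.

\bibitem[Kirsch(2008)]{Kirsch}
Kirsch, W. (2008). An invitation to random Schr\"odinger operators. In \emph{Random Schr\"odinger Operators}, Panor. Synth\`eses \textbf{25}, Soc. Math. France, 1--119.

\bibitem[Le~Page(1989)]{LePage}
Le Page, \'E. (1989). R\'egularit\'e du plus grand exposant caract\'eristique des produits de matrices al\'eatoires ind\'ependantes et applications. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{25}, 109--142.

\bibitem[Pastur and Figotin(1992)]{PF}
Pastur, L. and Figotin, A. (1992). \emph{Spectra of Random and Almost-Periodic Operators}. Springer.

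\bibitem[Simon and Taylor(1985)]{ST}
Simon, B. and Taylor, M. (1985). Harmonic analysis on $SL(2,\mathbb R)$ and smoothness of the density of states in the one-dimensional Anderson model. \emph{Comm. Math. Phys.} \textbf{101}, 1--19.

\bibitem[Teschl(2000)]{Teschl}
Teschl, G. (2000). \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}. Amer. Math. Soc.

\bibitem[Wegner(1981)]{Wegner}
Wegner, F. (1981). Bounds on the density of states in disordered systems. \emph{Z. Phys. B} \textbf{44}, 9--15.

\end{thebibliography}

\end{document}
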